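\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{reg}[thm]{Regularity}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lap}{\lessapprox}
\newcommand{\gap}{\gtrapprox}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Spectral moment formulae with power savings]{Spectral Moment Formulae for the Cubic Moment:\\ Power Savings in the Dual Fourth Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

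\begin{document}

\begin{abstract}
Kwan's Motohashi-type identity writes the shifted cubic moment of level one Maass form $L$-functions in terms of the eight CFKRS main terms and a weighted fourth moment of the Riemann zeta function. For a smooth spectral window of length $H$ at height $T$, the known bound for this dual moment is $O(T^{1+\epsilon})$. We prove the bound $O(T^{1-\delta})$ for every window with $T^{\epsilon}\le H\le T^{1-\epsilon}$, and for all but $O(Y^{\epsilon})$ of the unit windows up to height $Y$. We also prove the full CFKRS conjecture, with a power saving, for holomorphic forms of a single weight $k$, for all but $O(Y^\epsilon)$ weights $k\le Y$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Motohashi \cite{Mo93} expanded a weighted fourth moment of $\zeta(s)$ in cubes of central values of modular $L$-functions. Read in the opposite direction, this duality underlies the Weyl-strength bounds of Conrey--Iwaniec \cite{CI00} and Ivi\'c \cite{Iv01}. Inverted formulae for holomorphic forms are due to Petrow \cite{Pe15}, Frolenkov \cite{Fr20} and Balkanova--Conrey--Frolenkov \cite{BCF23}. For Maass forms, Kwan \cite[Theorem 1.3]{Kw} proved an exact identity of the shape
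\begin{equation}\label{shape}
\text{shifted cubic moment}\;=\;\text{eight main terms}\;+\;\text{residual terms}\;+\;\text{dual fourth moment},
\end{equation}
and matched the eight terms with the conjecture of Conrey--Farmer--Keating--Rubinstein--Snaith \cite{CFKRS} (CFKRS). The identity does not show that the dual moment is an error term. This article obtains cancellation in that moment.

\subsection{Moment conjectures}
For $j\in\{0,1\}$ put
\[
G_j(s):=(2\pi)^{-s}\Gamma(s)\big(e^{i\pi s/2}+(-1)^je^{-i\pi s/2}\big),\qquad B_j(w;\nu):=G_j(w+\nu)G_j(w-\nu).
\]
Then $G_j(s)G_j(1-s)=(-1)^j$ and $\zeta(1-s)=G_0(s)\zeta(s)$. Moreover $L(1-s,f)=B_0(s;\nu)L(s,f)$, with $\nu=it_f$ for an even Maass form and $\nu=(k-1)/2$ for a form of weight $k$. For $\alpha\in\mathbb{C}^3$ with small real parts, define
\[
\mathfrak M(\alpha;h):=\sum_{f}\frac{h(t_f)}{L(1,\ad f)}\prod_{i=1}^3L(\tfrac12+\alpha_i,f)+\frac1{2\pi}\int_\R h(r)\frac{\prod_{i}\prod_\pm\zeta(\frac12+\alpha_i\pm ir)}{|\zeta(1+2ir)|^2}\,dr,
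\]
where $f$ runs over the even Hecke--Maass cusp forms for $\mathrm{SL}_2(\Z)$. This is the moment of \cite{Kw}, with the gamma factors absorbed into $h$. The conjectured density of the main term is
\[
\mathcal M(\alpha;\nu):=\sum_{S\subset\{1,2,3\}}\ \prod_{i\in S}B_0(\tfrac12-\alpha_i;\nu)\prod_{i<l}\zeta(1+\alpha_i^S+\alpha_l^S),
\]
where $\alpha_i^S=-\alpha_i$ for $i\in S$ and $\alpha_i^S=\alpha_i$ otherwise. The poles of the eight summands cancel.

For a window of length $H$ at height $T$, the main term at $\alpha=0$ has size $HT\log^3T$. The dual moment has length $T/H$ and weight $H$, so taking absolute values gives $O(T^{1+\epsilon})$ for every $H$. This is the error term of Qi \cite[Theorem 1.2]{Qi} for Gaussian windows with $T^\epsilon\le H\le T^{1-\epsilon}$, and he suggests there that it is probably optimal. For $H=1$, and likewise for a single weight \cite{Fr20}, the bound by absolute values exceeds the main term. The same barrier appears in the level aspect, where Mujdei's recent asymptotic formula \cite{Mu26} requires an extra average.

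\subsection{Our main results}

\begin{reg}
Let $\mathcal C(T,H)$ be the class of even functions $h$, holomorphic for $|\im r|\le100H$, that satisfy $|h(r)|\le\exp(-\big||\re r|-T\big|/H)$ there. It contains a constant multiple of $\sum_\pm e^{-(r\pm T)^2/H^2}$.
\end{reg}

\begin{thm}\label{long}
For each $\epsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{asym}
\mathfrak M(\alpha;h)=\frac1{4\pi^2}\int_\R h(r)\,\mathcal M(\alpha;ir)\,r\tanh(\pi r)\,dr+O_\epsilon(T^{1-\delta})
\end{equation}
whenever $T^\epsilon\le H\le T^{1-\epsilon}$, $h\in\mathcal C(T,H)$, $|\re\alpha_i|\le\delta/10$ and $|\im\alpha_i|\le1$.
\end{thm}

\begin{thm}\label{short}
For each $\epsilon>0$ there are $\delta>0$ and a set $\mathcal E\subset\mathbb N$ with $\#(\mathcal E\cap[1,Y])\ll_\epsilon Y^\epsilon$ such that the following hold for $|\re\alpha_i|\le\delta/10$ and $|\im\alpha_i|\le1$.
\begin{enumerate}
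\item If $\lfloor T\rfloor\notin\mathcal E$, then \eqref{asym} holds for every $h\in\mathcal C(T,1)$.
\item If $k\notin\mathcal E$ is even and $f$ runs over the Hecke cusp forms of level one and weight $k$, then
\[
\frac{2\pi^2}{k-1}\sum_f\frac{\prod_{i=1}^3L(\frac12+\alpha_i,f)}{L(1,\ad f)}=\mathcal M\Big(\alpha;\frac{k-1}2\Big)+O_\epsilon(k^{-\delta}).
\]
\end{enumerate}
\end{thm}

At $\alpha=0$, Theorem \ref{short} gives every coefficient of the conjectured cubic polynomial in $\log T$ or $\log k$. For comparison, a variance argument based on $\int_0^T|\zeta(\frac12+it)|^8dt\ll T^{1+\varpi}$ leaves about $Y^{\varpi}$ exceptions. The classical value $\varpi=1/2+\epsilon$ was recently lowered by de Faveri--Pandey \cite{FP26}, but $\varpi=\epsilon$ is open. We are not able to remove $\mathcal E$ altogether; see Section \ref{concl}.

\subsection{Sketch and discussion of the argument}
The dual moment is an inner product $\la u,Uv\ra$, where $u,v$ are products of two zeta sums and $U$ is multiplication by an oscillating kernel. Suppose that it is almost as large as Cauchy--Schwarz allows.

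We first deduce that $u$ correlates with $e^{iKP}u$, for a pseudodifferential operator $P$ whose propagator moves phase space only by a negative power of $T$. For long windows, the reason is that $v$ can be taken to be a short Dirichlet polynomial. For unit windows, $e^{iKP}$ is the quotient of the kernels of two nearby exceptional windows, as in the Hal\'asz--Montgomery method.

Next, $u$ is made of point masses at rational numbers, so $\mathrm{SL}_2(\Z)$ reproduces it. Conjugating by translations, or along Farey arcs in the spirit of Jutila \cite{Ju87}, turns one correlating propagator into a large family.

Finally, no such family exists. Up to small errors it generates a nilpotent group of bounded rank. The flattening idea of Bourgain--Gamburd \cite{BG08}, used near the identity of a Lie group in \cite{BISG17}, then produces an approximate subgroup. Iterated commutators in this subgroup act as multiplications on phase space, and for these we check orthogonality directly. A different mechanism by which a nonlinear phase gives a power saving appears in Cohen--Dyatlov \cite{CD26}; we do not use it.

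\subsection{Outline}
Sections \ref{notation} and \ref{prel} contain conventions and preliminaries. Section \ref{trans} analyses the integral transform. Section \ref{recip} derives \eqref{shape} again, with the transform in the form that we need. The main new arguments are in Sections \ref{near} and \ref{osc}, and Section \ref{proofs} completes the proofs.

\section{Notations and conventions}\label{notation}

\subsection{Analysis}
We argue by contradiction along a sequence $T\to\infty$ and pass to subsequences freely. Every object may depend on $T$ unless it is called fixed. We write $A\lap B$ if $|A|\le T^{o(1)}|B|$, and $A\approx B$ if $A\lap B\lap A$. A quantity is \emph{small} if it is $O(T^{-c})$ for some fixed $c>0$, and \emph{negligible} if this holds for every $c$. A quantity that is not small is $\gap1$ on a subsequence.

A smooth function is \emph{tame} if each of its derivatives of fixed order $\ge0$ is uniformly $\lap1$. It is \emph{tamely small} if it is a small constant times a tame function. A \emph{cutoff} is a tame function on $(0,\infty)$ supported where $x\approx1$. An \emph{average} is an integral against a measure of total variation $\lap1$.

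The letter $\theta$ denotes a number with $\theta\to0$ and $\theta\approx1$. It is chosen so small that errors $\lap\theta^{1/3}$, with implied factor independent of $\theta$, do not affect the lower bound $\gap1$ at hand. Finally, $e(x)=e^{2\pi ix}$ and $\la x\ra=1+|x|$.

\subsection{Test functions}
We always assume $1\le H\le T^{1-\epsilon}$. We multiply $h$ by
\[
\prod_{l=0}^{99}\frac{r^4-(l+\frac12)^4}{r^4+10^{10}}=1+O(\la r\ra^{-4}).
\]
By the convexity bound, Weyl's law and $L(1,\ad f)\gg t_f^{-\epsilon}$, this changes both sides of \eqref{asym} by $O(1)$. Now $h(r)\tanh(\pi r)$ is holomorphic for $|\im r|\le100$.

In the Maass case put $d\fm(\nu)=(4\pi^2)^{-1}h(r)r\tanh(\pi r)\,dr$ on $\nu=ir$. In the holomorphic case let $\fm$ be the mass $(k-1)/(2\pi^2)$ at $\nu=(k-1)/2$, let $T\asymp k$ and $H=1$, and let $\mathfrak M$ be the sum over $f$ in Theorem \ref{short}(2). In both cases $\fm$ has total variation $O(HT)$. We write
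\[
s_i=\tfrac12+\alpha_i,\qquad \Sigma=s_1+s_2+s_3,\qquad \mathcal Z(t)=\zeta(\Sigma-1-it)\prod_{i=1}^3\zeta(1-s_i+it),
\]
and assume $|\im s_i|\le2$.

\section{Preliminary}\label{prel}

\subsection{Barnes' identities}
We need the analogues over $\R^\times$ of Barnes' two lemmas.

\begin{lem}\label{barnes}
Let $c_l=a_l+b_l$, and let the contours separate the poles of the factors $G_j(a_l+w)$ from those of the factors $G_j(b_l-w)$. If $\re(c_1+c_2)<1$, respectively $c_1+c_2+c_3=1$, then
\begin{align}
\frac12\sum_j\int\prod_{l=1}^2G_j(a_l+w)G_j(b_l-w)\frac{dw}{2\pi i}&=G_0(1-c_1-c_2)\prod_{l,m\le2}G_0(a_l+b_m),\label{B1}\\
\frac12\sum_j(-1)^j\int\prod_{l=1}^3G_j(a_l+w)G_j(b_l-w)\frac{dw}{2\pi i}&=\prod_{l,m\le3}G_0(a_l+b_m).\label{B2}
\end{align}
\end{lem}

\begin{proof}
By analytic continuation we may take all $a_l,b_l$ near $1/6$. Euler's beta integral gives
\[
\int_\R\sgn(x)^j|x|^{a-1}|1+x|^{-a-b}dx=\frac{G_j(a)G_j(b)}{G_0(a+b)}.
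\]
Put $f_l(x)=|x|^{a_l}|1+x|^{-c_l}\in L^1\cap L^2(\R^\times)$. By Mellin inversion the left sides equal $\prod_lG_0(c_l)$ times $(f_1*f_2)(1)$ and $(f_1*f_2*f_3)(-1)$ respectively. The first convolution is a beta integral. The second is
\[
\iint_{\R^2}|x|^{a_1+b_3-1}|y|^{a_2+b_3-1}|1-x|^{-c_1}|1-y|^{-c_2}|1-xy|^{-c_3}\,dx\,dy.
\]
The substitution $x=(1-p)/q$, $y=(1-q)/p$ turns this into the product of beta integrals
\[
\int_\R|p|^{a_3+b_2-1}|1-p|^{a_1+b_3-1}dp\int_\R|q|^{a_3+b_1-1}|1-q|^{a_2+b_3-1}dq.\qedhere
\]
\end{proof}

\subsection{Trace formulae}
Put $\mathcal B_j(w)=\int B_j(w;\nu)\,d\fm(\nu)$ for $\re w>0$. In the holomorphic case $B_j(w;\nu)=i^k(2\pi)^{1-2w}\Gamma(w+\nu)/\Gamma(1-w+\nu)$. In the Maass case
\begin{equation}\label{Bcont}
\mathcal B_j(w)=\frac1{4\pi^2i}\int_{(50)}h(i\nu)\,\nu\,(\tan\pi w-\tan\pi\nu)\,B_j(w;\nu)\,d\nu.
\end{equation}
Indeed, on $\re\nu=0$ the term with $\tan\pi w$ is odd in $\nu$, and the bracket cancels the poles of $G_j(w-\nu)$. When $w$ is a half-integer, the coefficient of $\tan\pi w$ vanishes, because the zeros of $h$ allow a shift back to $\re\nu=0$. Thus in both cases $\mathcal B_j$ is holomorphic for $\re w>-50$, and it is $O_\fm(\la w\ra^{2\re w-1})$ in vertical strips.

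With the weights used in $\mathfrak M$, the spectral average of $\lambda(m)\lambda(n)$ equals
\begin{equation}\label{trace}
\delta_{m,n}\int d\fm+\sum_\pm\sum_{c\ge1}\frac{S(m,\pm n;c)}{c}\cdot\frac12\sum_j(\pm1)^j\int_{(-3/4)}\mathcal B_j(w)\Big(\frac{mn}{c^2}\Big)^{-w}\frac{dw}{2\pi i}.
\end{equation}
This is Petersson's formula, or Kuznetsov's formula for even forms \cite[Lemma 2.1]{Qi}, with the Bessel kernels written as Mellin integrals.

\subsection{Zeta sums}
Let $\re\alpha_i=o(1)$. The fourth moment bound, Weyl's bound and Iwaniec's estimate $\int_Y^{Y+Y^{2/3}}|\zeta(\frac12+it)|^4dt\ll Y^{2/3+\epsilon}$ \cite{Iw80} give
\begin{equation}\label{fourth}
\int_{-Y}^Y|\mathcal Z|\,dt\ll Y^{1+o(1)}\quad(Y\to\infty),\qquad\int_J|\mathcal Z|\,dt\lap|J|+T^{2/3}\min(1,|J|)
\end{equation}
for intervals $J$ in the range $t\lap T$.

Fix $c>0$, and let $T^c\le X\le T$ and $0<t\approx X$. A \emph{zeta sum of length $N$} is $Z(t)=\sum_m\omega(m/N)m^{-1/2-it}$, where $\omega$ is a cutoff and $1\lap N\lap X$. Let $\vartheta$ be the Riemann--Siegel function, so that $2\vartheta'(t)=\log(t/2\pi)+O(t^{-2})$.

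\begin{lem}\label{zsum}
Up to a negligible error, each factor of $\mathcal Z(t)$ or its conjugate is a sum of $\lap1$ zeta sums. A zeta sum satisfies $\int_{t\approx X}|Z|^4dt\lap X$. Up to $O(X^{-1/2})$, it is an average of functions $e^{-2i\vartheta(t)}(t/X)^{iv}\overline{Z^*(t)}$, where $v\lap1$ and $Z^*$ is a zeta sum of length $X/N$.
\end{lem}

\begin{proof}
For the first claim, smoothly truncate the Dirichlet series at $XT^{o(1)}$ and decompose dyadically. Next, $Z(t)=\frac1{2\pi}\int\widetilde\omega(iv)N^{iv}\zeta(\frac12+it+iv)\,dv$ up to a negligible error, which gives the second claim. The functional equation turns this integral into $e^{-2i\vartheta(t)}\sum_m\omega(t/(2\pi Nm))m^{-1/2+it}+O(X^{-1/2})$. Now separate $t$ from $m$ by Mellin inversion.
\end{proof}

We call the last operation \emph{dualizing}.

\subsection{Semiclassical calculus}
Let $\hbar$ be small, let $\Op(p)$ be the $\hbar$-Weyl quantization of $p(y,\xi)$ on $L^2(\R)$, and let $\Psi$ be the set of $\Op(p)$ with $p$ tame. The following facts hold with tame dependence on parameters; for (S1) and (S2) see \cite[Chapters 4 and 13]{Zw12}.
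\begin{itemize}
\item[(S1)] Operators in $\Psi$ have norm $\lap1$. Modulo $\hbar\Psi$ we have $\Op(p)\Op(q)\equiv\Op(pq)$ and $\frac i\hbar[\Op(p),\Op(q)]\equiv\Op(\{p,q\})$, and the operator with tame amplitude $a(y,y',\xi)$ is $\equiv\Op(a(y,y,\xi))$.
\item[(S2)] The FBI transform is an isometry $\mathcal T:L^2(\R)\to L^2(\R^2)$ with $\|\mathcal T\Op(p)-p\mathcal T\|\lap\hbar^{1/2}$. The $\xi$-marginal of $|\mathcal Tu|^2$ is a Gaussian smoothing of $|\mathcal F_\hbar u|^2$, where $\mathcal F_\hbar$ is the unitary semiclassical Fourier transform.
\item[(S3)] Let $S'$ be tame with $S'\approx1$, and put $Vu=|S'|^{1/2}u\circ S$. If $p$ is supported in $\xi\lap1$, then $V\Op(p)V^{-1}\equiv\Op(p(S(y),\xi/S'(y)))$.
\item[(S4)] If $\varphi'$ and $b$ are tame and $U$ is the Fourier multiplier $e^{i\varphi(\xi)/\hbar}$, then $Ub(y)U^{-1}\equiv\Op(b(y+\varphi'(\xi)))$.
\end{itemize}
Facts (S3) and (S4) follow from (S1) on writing $S(y)-S(y')$ and $\varphi(\xi)-\varphi(\xi')$ as multiples of $y-y'$ and $\xi-\xi'$. For symbols varying at scale $\sigma$, (S1) and (S2) hold with $\hbar/\sigma^2$ in place of $\hbar$.

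\subsection{Approximate groups}
We use Tao's non-commutative Balog--Szemer\'edi--Gowers theorem \cite[Section 5]{Ta08} in the following form.

\begin{lem}\label{bsg}
Let $E$ be a finite subset of a group and $Q\ge2$. Suppose that $a^{-1}b=c^{-1}d$ has at least $|E|^3/Q$ solutions in $E$. Then there are an element $g_0$ and a symmetric set $\Lambda\ni1$ with $|E\cap g_0\Lambda|\ge Q^{-C}|E|$ and $|\Lambda^L|\le Q^{CL}|E|$ for all $L\ge1$. Here $C$ is absolute.
\end{lem}

\section{The integral transform}\label{trans}

Put
\[
I(w)=\frac12\sum_j(-1)^jB_j(w;\nu)\,G_j(\rho+w)\prod_{i=1}^3G_j(1-s_i-w),\qquad\mathcal K(\rho;\nu)=\int I(w)\frac{dw}{2\pi i},
\]
with the contour of Lemma \ref{barnes}. Let $\mathcal H(\rho)$ be the same integral with $\mathcal B_j(w)$ in place of $B_j(w;\nu)$, taken on a line $-\re\rho<\re w<1-\max\re s_i$. The integrand is $O(|w|^{\re(\rho-\Sigma)})$ at infinity. So $\mathcal H$ is holomorphic for $\max\re s_i-1<\re\rho<\re\Sigma-1$, and $\mathcal H=\int\mathcal K\,d\fm$ when all $\re s_i<1$.

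Write $w=\sigma+iv$ and $\rho=\rho_0+it$. By conjugation we may assume $t\ge0$. Put
\[
P(v)=\frac{(v^2+\nu^2)(v+t)}{v^3}=1+\frac{q(v)}{v^3},\qquad q(v)=tv^2+\nu^2v+\nu^2t,\qquad\Delta=\nu^2(\nu^2-4t^2),
\]
and let $v_\pm$ be the roots of $q$. The \emph{singular points} are $0$, $-t$ and, in the Maass case, $\pm r$. We partition the $v$-line smoothly into \emph{pieces}, each of length $L$ comparable to one plus its distance from the singular points.

By Stirling's formula, $G_j(\sigma+iv)$ is $(-\sgn v)^je^{iv\log(|v|/2\pi e)}$ times a symbol of order $\sigma-\frac12$, which is independent of $j$ up to $O(e^{-|v|})$. Hence $I=Ae^{i\psi}$, where
\begin{equation}\label{psi}
\partial_v\psi=\log|P|,\quad\partial_t\psi=\log\frac{|v+t|}{2\pi},\quad\text{and}\quad\partial_r\psi=\log\Big|\frac{v+r}{v-r}\Big|\ \text{ or }\ \partial_\nu\psi=2\arctan\frac v\nu
\end{equation}
in the two cases. Away from poles, we have $A^{(l)}\ll L^{-l}\mathcal A$ on each piece, with
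\[
\mathcal A=\big(\la w+\nu\ra\la w-\nu\ra\big)^{\sigma-1/2}\,\la v+t\ra^{\sigma+\rho_0-1/2}\,\la v\ra^{3/2-\re\Sigma-3\sigma}.
\]
The signs multiply to $(\sgn P)^j$, so the sum over $j$ gains a further factor $e^{-cL}$ where $P<0$.

When \eqref{Bcont} is inserted with $\nu=50+ir$, the bracket there is $O(e^{-\min(|v|,|r|)})$ for $vr>0$. Thus for $|\sigma|\le6$ the same description holds, with $P$ and $\psi$ formed from $ir$ and the first factor of $\mathcal A$ replaced by
\begin{equation}\label{damped}
\la|v|+|r|\ra^{2\sigma-41}\,\la|v|-|r|\ra^{40}.
\end{equation}
Let $\mathcal L$ be the contour that follows $\sigma=6$ for $v\le-t/2$, crosses horizontally, and follows $\sigma=-6$ for $v\ge-t/2$. For large $t$, the integral defining $\mathcal H$ can be moved to $\mathcal L$ without meeting a pole.

\begin{lem}\label{tail}
Let $0.49\le\re s_i\le2$, $0\le\rho_0\le3$ and $\max\re s_i-1<\rho_0<\re\Sigma-\frac54$. If $C$ is a large constant and $t\ge CT$, then $\mathcal H(\rho)\ll HT^{3/2}t^{\rho_0-\re\Sigma}\log t$.
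\end{lem}

\begin{proof}
Use $\mathcal L$ and, in the Maass case, \eqref{Bcont}. By the decay of $h$, only $|r|\le t/\sqrt C$ matters. Then $P<0$ on the horizontal segment, and $\mathcal A\ll(t+|v|)^{\rho_0-\re\Sigma}$ on the vertical parts. Where $P>0$ we have $|\psi'|\gg\min(1,t/|v|)$, except when $||v|-|r||\le|r|/10$, and there $|\psi''|\gg1/|r|$. Apply the first or second derivative test on each piece.
\end{proof}

For the rest of this section, $\re s_i=\frac12+o(1)$ and $\rho=it$. Put $\phi_0=\arcsinh$ in the Maass case and $\phi_0=\arcsin$ in the holomorphic case.

\begin{lem}\label{bulk}
Let $|\nu|\asymp T$ and $t\lap T$. Then
\begin{equation}\label{Kbound}
\mathcal K(it;\nu)\lap T^{-1}+T^{-3/4}\big(\big|t-|\nu|/2\big|^{-1/4}+\big|t-|\nu|\big|^{-1/4}\big).
\end{equation}
If $t$, $t-|\nu|/2$ and $t-|\nu|$ are all $\approx T$, then up to a small error
\[
T\mathcal K(it;\nu)=\sum_\pm a_\pm(t/T)\,e^{i\Phi_\pm(t;\nu)}.
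\]
Here the $a_\pm$ are tame, and zero if $\Delta<0$. Up to sign and an additive constant, $\partial\Phi_\pm/\partial|\nu|=\phi_0(2t/|\nu|)$.
\end{lem}

\begin{proof}
Take $\sigma=1/\log T$ if $t\le|\nu|/4$ and $\sigma=1/8$ otherwise. The range $|v|\ge T^3$ contributes $\lap T^{-3/2}$. Elsewhere $\mathcal A\lap T^{-1}+T^{-3/4}\la t-|\nu|\ra^{-3/8}$, so the first derivative test handles the pieces on which $|\psi'|\gg1$.

On any other piece with $P>0$ we have $P\asymp1$. If $|v|\asymp V$ there, then $\mathcal A\lap V^{-3/2}$ and $\psi'\asymp q(v)/v^3$. The set where $|\psi'|\le\lambda$ therefore has measure $\ll\lambda V^3|\Delta|^{-1/2}$. Estimate it trivially and apply the first derivative test on its complement, noting that $\psi'$ has $O(1)$ intervals of monotonicity. With $\lambda=|\Delta|^{1/4}V^{-3/2}$ the piece contributes $\lap|\Delta|^{-1/4}$. This proves \eqref{Kbound}.

For the second claim take $\sigma=1/8$, so that $\mathcal A\lap T^{-9/8}$. At the singular points $q\approx T^3$. Hence the roots $v_\pm\lap T$ are $\gap T$ away from these points and from each other, and if they are real then $\psi''(v_\pm)\approx T^{-1}$. Away from real roots, $|\psi'|\gap\min(1,T/|v|)$ where $P>0$. Stationary phase gives the formula with $\Phi_\pm=\psi(v_\pm)$. With $a=\phi_0(2t/|\nu|)$, the values of $v_\pm/|\nu|$ are $\coth\frac a2,\,-\tanh\frac a2$ in the Maass case and $-\cot\frac a2,\,-\tan\frac a2$ in the holomorphic case. Now use \eqref{psi}.
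\end{proof}

\begin{lem}\label{longker}
In the Maass case let $H\ge T^\epsilon$ and $X=T/H$.
\begin{enumerate}
\item For fixed $\kappa>0$ and $XT^\kappa\le t\le T^{10}$, we have $\mathcal H(it)\ll T^2(T+t)^{-5}$.
\item For $t\approx X$, up to $H$ times a small error,
\[
\mathcal H(it)=\frac1T\sum_\pm\int_{|r|\asymp T}a_\pm(t/X;r)\,e^{i\Phi_\pm(t;r)}\,d\fm.
\]
Here the $a_\pm$ are tame in $t/X$. Up to tamely small functions of $t/X$,
\[
\partial_t\Phi_+=\log\frac{r^2}{2\pi t},\qquad\partial_t\Phi_-=\log\frac{t^3}{2\pi r^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We may take $\kappa<\epsilon$. Only $|r|\asymp T$ matters in \eqref{Bcont}, and there $h$ varies at scale $H$ and $|\partial_r\psi|\gg\min(|v|/T,T/|v|)$. Use \eqref{damped} when $||v|-|r||\le T^{1/10}$, and integrate by parts in $r$ otherwise. This gives
\[
\mathcal B_j(w)\ll T^{-30}(T+|v|)^{2\sigma-1}\qquad(XT^{\kappa/3}\le|v|\le HT^{1-\kappa/3},\ |\sigma|\le6),
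\]
so this middle range of $v$ can be removed smoothly.

For (1), use $\mathcal L$. In both remaining ranges $|\psi'|\gg\min(1,t/|v|)$ where $P>0$. Repeated integration by parts gains an arbitrary power of $\min(L,t)$ on each piece. What remains is bounded by the size of $\mathcal A$ at $v=0$, which is $\lap T^{-13}t^{-13/2}$, and at $v=-t$. The latter point lies in these ranges only if $t\ge T$, and then $\mathcal A\lap t^{-7}$ there. Integrating against $\fm$ gives (1).

For (2), take $\sigma=1/\log T$. We have $v_++t=r^2/t$ and $v_-+t=t^3/r^2$, up to factors that are analytic in $t^2/r^2$ and equal to $1$ at $0$. By the first derivative test we may restrict smoothly to $v/v_+\in[\frac12,2]$ and $-v/t\in[\frac12,2]$, with an error $\lap T^{-1}X^{-1/2}$ in $\mathcal K$. On the first range, stationary phase with large parameter $t$ gives the term with $\Phi_+$.

On the second range, $v_-$ may be close to the singular point $-t$. We therefore apply Stirling's formula only to the factors other than $G_j(\rho+w)$. Their product, including the sign $(-1)^j$, is $(\pm1)^jT^{-1}e^{i\psi_1(v)}$ times a tame function of $v/X$, with $|\psi_1''|\asymp1/t$. Then we insert
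\[
\frac12\sum_j(\pm1)^jG_j(\rho+w)=\int_0^\infty e(\pm x)x^{\rho+w-1}dx,
\]
where the range $x\ge T$ can be removed smoothly by integration by parts. The phase $\psi_1(v)+(v+t)\log x\pm2\pi x$ has one critical point, at $v=v_-$ and $2\pi x=v_-+t\approx X/H^2$. In the variables $(v/X,\log x)$ its Hessian there has entries $\lap X$ and determinant $\approx X^2$. Two-dimensional stationary phase gives the term with $\Phi_-$. In both cases $\partial_t\Phi_\pm=\log((v_\pm+t)/2\pi)$.
\end{proof}

\section{The reciprocity formula}\label{recip}

The next proposition is Kwan's identity \eqref{shape}, together with its holomorphic counterpart (cf.\ \cite{BCF23}), with the transform written as a single Barnes integral. The proof uses the triple Poisson summation of \cite{CI00}, in the Mellin form that Humphries--Khan \cite{HK22} use for $\mathrm{GL}(3)$ cusp forms.

\begin{prop}\label{rec}
For $|\re\alpha_i|\le1/100$ we have
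\[
\mathfrak M=\int\mathcal M(\alpha;\nu)\,d\fm(\nu)+\mathcal D(\alpha)+O(e^{-T/(2H)}),\qquad\mathcal D(\alpha):=\frac1{2\pi}\int_\R\mathcal Z(t)\mathcal H(it)\,dt,
\]
and $\mathcal D$ is holomorphic in $\alpha$.
\end{prop}

\begin{proof}
Start with distinct $s_i$ of real part $2$. The Hecke relations give
\[
\prod_iL(s_i,f)=\zeta(s_1+s_2)\sum_{n_1,n_2,n_3\ge1}\lambda_f(n_1n_2)\lambda_f(n_3)\prod_in_i^{-s_i}.
\]
Apply \eqref{trace}. The diagonal gives the term $S=\emptyset$ of $\mathcal M$. The rest is
\[
\frac{\zeta(s_1+s_2)}8\sum_{c,j}\int_{(-3/4)}\mathcal B_j(w)\,c^{2w-1}D_{c,j}\,\frac{dw}{2\pi i},\qquad D_{c,j}=\sum_{n_1,n_2,n_3\ne0}S(n_1n_2,n_3;c)\prod_i\frac{\sgn(n_i)^j}{|n_i|^{w_i}},
\]
where $w_i=s_i+w$. The Fourier transform of $S(n_1n_2,n_3;c)$ on $(\Z/c\Z)^3$ is $c^2e(-m_1m_2m_3/c)1_{(m_3,c)=1}$. Hurwitz's formula therefore gives, for $\re w_i<0$,
\[
D_{c,j}=c^{2-w_1-w_2-w_3}\prod_iG_j(1-w_i)\sum_{\substack{m_1,m_2,m_3\ne0\\(m_3,c)=1}}e\Big(-\frac{m_1m_2m_3}c\Big)\prod_i\frac{\sgn(m_i)^j}{|m_i|^{1-w_i}}.
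\]

Move the contour to $\re w=-11/4$. Only $D_{c,0}$ has poles. Its residue at $w_1=1$ is
\[
8c^{1-w_2-w_3}\zeta(w_2)\zeta(w_3)\prod_{p\mid c}(1-p^{w_3-1}),
\]
the residue at $w_2=1$ is analogous, and the residue at $w_3=1$ is $8\zeta(w_1)\zeta(w_2)1_{c=1}$. Summed over $c$, these give the three terms with $|S|=1$.

The shifted integral is
\[
\zeta(s_1+s_2)\sum_{\substack{c,m_1,m_2,m_3\ge1\\(m_3,c)=1}}c^{1-\Sigma}\prod_im_i^{s_i-1}\,F\Big(\frac{m_1m_2m_3}c\Big),
\]
where
\[
F(x)=\frac12\sum_{\pm,j}(\pm1)^je(\mp x)\int_{(-11/4)}\mathcal B_j(w)\prod_iG_j(1-s_i-w)\,x^w\frac{dw}{2\pi i}.
\]
We have $F(x)\ll x^\sigma$ for $-9/2<\sigma<-1$. The Mellin transform of $F$ on $\re\rho=3$ is $\mathcal H(\rho)$; the interchange of integrals is justified because the partial integrals of $e(\pm x)x^{-3/4+iv}$ are uniformly bounded. By Lemma \ref{tail} and Mellin inversion, the shifted integral equals
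\[
\int_{(3)}\mathcal H(\rho)\,\zeta(\Sigma-1-\rho)\prod_i\zeta(1-s_i+\rho)\,\frac{d\rho}{2\pi i}.
\]

Now decrease the common real part $a$ of the $s_i$ to $1/2$, keeping $\re\rho=2a-1$ except for a deformation near $a=1$. Convergence follows from Lemma \ref{tail} and the fourth moment of $\zeta$. Near $a=1$ the poles $\rho=s_i$ and $\rho=\Sigma-2$ cross the contour and leave
\[
\sum_i\mathcal H(s_i)\,\zeta(\Sigma-1-s_i)\prod_{l\ne i}\zeta(1-s_l+s_i)+\mathcal H(\Sigma-2)\prod_i\zeta(\Sigma-1-s_i).
\]
Since $G_j(s_i+w)G_j(1-s_i-w)=(-1)^j$, identities \eqref{B1} and \eqref{B2} give
\[
\mathcal K(s_i;\nu)=G_0(\Sigma-1-s_i)\prod_{l\ne i}B_0(1-s_l;\nu),\qquad\mathcal K(\Sigma-2;\nu)=\prod_iG_0(\Sigma-1-s_i)B_0(1-s_i;\nu).
\]
By the functional equation of $\zeta$, we obtain the terms with $|S|=2$ and $|S|=3$.

Finally, continuing the Eisenstein integral adds a constant multiple of the sum of the residues at $z=s_i$ of
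\[
h(i(1-z))\,\frac{\prod_l\zeta(s_l+z-1)\zeta(s_l+1-z)}{\zeta(2z-1)\zeta(3-2z)}.
\]
This sum is an integral around the rectangle $|\re z-\frac12|\le\frac1{10}$, $|\im z|\le3$, so it is $O(e^{-T/(2H)})$.
\end{proof}

\section{Propagators close to the identity}\label{near}

\begin{defi}\label{nondeg}
Let $p_z(y,\xi)$ be real and tame in $(z,y,\xi)$, and let $\mathcal N\subset\R^2$. We consider two cases.
\begin{itemize}
\item[(A)] Put $\mathbf j=(\partial_yp_z,\,\partial_\xi p_z,\,\partial_y^2p_z,\,\partial_y\partial_\xi p_z,\,\partial_\xi^2p_z)$.
\item[(B)] Suppose that $\xi\approx1$ and $p_z=\xi^3q_z(y)$ on $\mathcal N$, and put $\mathbf j=(q_z,q_z',q_z'')$.
\end{itemize}
The family is \emph{non-degenerate} on $\mathcal N$ if, in one of these cases, $\max_{1\le|\mathbf a|\le2}|\partial_z^{\mathbf a}(\ell\cdot\mathbf j)|\gap1$ uniformly in $z$, in $(y,\xi)\in\mathcal N$ and in unit vectors $\ell$.
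\end{defi}

\begin{prop}\label{key}
Fix integers $n,d\ge1$ and $\delta_0>0$. Put $\beta=T^{-\delta_0}$ and $\beta_1=\beta^{100n}$. Let $K\le T$, $\hbar\ge T^{-1}$ and $\eta=K\hbar$ satisfy
\begin{equation}\label{tune}
K\eta^n=\beta^{-60n},\qquad\eta\le\beta^{1000n}.
\end{equation}
Assume the following.
\begin{enumerate}
\item[(a)] $\Omega$ is a non-empty finite subset of a cube $\mathcal Q\subset\R^d$ of side $\beta$, and each cube of side $\beta_1$ contains $\lap(\beta_1/\beta)^d|\Omega|$ of its points.
\item[(b)] $u=\Op(a)u_0$, where $a$ is tame with support of diameter $\lap1$. Moreover $\|u_0\|,\|u'\|\lap1$, and $\int_J|\mathcal F_\hbar u_0|^2\lap\beta_1$ for every interval $J$ of length $\beta_1$.
\item[(c)] $P_z=\Op(p_z+\beta_1\widetilde p_z)$ for $z\in2\mathcal Q$, with $p_z,\widetilde p_z$ real and tame in $(z,y,\xi)$. The family $p_z$ is non-degenerate on the $\beta$-neighbourhood of the support of $a$.
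\end{enumerate}
Then $\min_{z\in\Omega}|\la e^{iKP_z}u,u'\ra|$ is small.
\end{prop}

\begin{proof}
Suppose that the minimum is $\gap1$.

\emph{Step 1: localization.} Put $\sigma=\beta^{11n}$. Take $\lap\sigma^{-2}$ real bump functions $\chi$ on discs of radius $\sigma$ meeting the support of $a$, with $\sum\chi^2\le1$ everywhere and equality on that support. By (S1), $\|[\Op(\chi),e^{iKP_z}]\|\lap\eta\sigma^{-2}$. Hence, up to a small error,
\[
\la e^{iKP_z}u,u'\ra=\sum_\chi\la e^{iKP_z}\Op(\chi)u,\Op(\chi)u'\ra.
\]
The numbers $\kappa_\chi^2=\|\Op(\chi)u\|^2+\|\Op(\chi)u'\|^2+\sigma^2$ have sum $\lap1$. So for some $\chi$, the vectors $u_1=\Op(\chi)u/\kappa_\chi$ and $u_1'=\Op(\chi)u'/\kappa_\chi$, of norm at most $1$, satisfy $\la e^{iKP_z}u_1,u_1'\ra\gap1$ for a proportion $\gap1$ of $z\in\Omega$. Discard the other $z$; this preserves (a). Let $\mathbf v_0$ be the centre of the disc.

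\emph{Step 2: a nilpotent model.} Let $z_*$ be the centre of $\mathcal Q$. Taylor's formula gives $P_z\in\sum_{\mathbf a}(z-z_*)^{\mathbf a}P^{(\mathbf a)}+T^{-2}\Psi$, with a fixed finite set of multi-indices and self-adjoint $P^{(\mathbf a)}\in\Psi$. Fix $D>n$ with $K\eta^D\le T^{-2}$. Let $\mathfrak n$ be the free nilpotent Lie algebra of step $D$ on generators $e_{\mathbf a}$, and put
\[
Y_z=\sum_{\mathbf a}\lfloor T^2K(z-z_*)^{\mathbf a}\rfloor\,e_{\mathbf a},\qquad g_z=\exp Y_z.
\]
A \emph{word} is a product of the $g_z^{\pm1}$. In a basis of Lie monomials, the logarithm of a word of length $L$ has rational coordinates of size $O_L(T^{3D})$ and denominator $O_L(1)$. So such words represent $O_L(T^B)$ elements, where $B$ is fixed and \emph{independent of $L$}.

Define a linear map $\iota$ on $\mathfrak n$ by substituting $iT^{-2}P^{(\mathbf a)}$ for $e_{\mathbf a}$ in Lie monomials of degree at most $D$. Put $\pi(\exp Y)=e^{\iota(Y)}$, which is unitary. We have $\iota(Y_z)\in iK(P_z+T^{-2}\Psi)$, so $\|\pi(g_z)-e^{iKP_z}\|\lap T^{-1}$. By (S1), a bracket of $l$ operators $\iota(Y_z)$ lies in $K\eta^{l-1}\Psi$. We claim that
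\begin{equation}\label{hom}
\|\pi(gg')-\pi(g)\pi(g')\|\lap T^{-2}\quad\text{for words $g,g'$ of bounded length.}
\end{equation}
Indeed, let $A(s)=\iota\big(\log(g\exp(s\log g'))\big)$ for $0\le s\le1$. Then $e^{-A}(e^A)'=\int_0^1e^{-x\ad A}A'\,dx$. Expand this to order $D$ by Taylor's formula. Conjugation by unitaries preserves norms, so the remainder and all brackets of length exceeding $D$ are $\lap K\eta^D$. The other terms add up to $\iota(\log g')$, by the same identity in $\mathfrak n$. Integration over $s$ gives \eqref{hom}.

\emph{Step 3: an approximate group.} Let $\mu_0$ be the law of $g_z$ for $z$ uniform in $\Omega$, and let $\mu_{l+1}=\check\mu_l*\mu_l$, where $\check\mu(g)=\mu(g^{-1})$. Suppose that a probability measure $m$ is carried by words of bounded length satisfying $\la\pi(g)u_1,u''\ra\gap1$, for one vector $u''$ of norm at most $1$. By Cauchy--Schwarz and \eqref{hom}, $\check m*m$ then gives mass $\gap1$ to elements with
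\begin{equation}\label{corr}
\la\pi(g)u_1,u_1\ra\gap1.
\end{equation}
Start from $\mu_0$ and iterate, passing each time to one of $O(\log T)$ dyadic level sets. For every fixed $l\ge1$ we get a set $E_l$ of words of length $2^l$ satisfying \eqref{corr}. The uniform probability measure on $E_l$ is $\lap\mu_l$, and $g^{-1}g'\in E_{l+1}$ for a proportion $\gap1$ of the pairs in $E_l^2$.

Fix $\delta_1>0$, sufficiently small in terms of $n$ and $\delta_0$. Since $|E_l|\ll_lT^B$, there is $l\le B/\delta_1+2$ with $|E_{l+1}|\le T^{\delta_1}|E_l|$. By Cauchy--Schwarz, Lemma \ref{bsg} applies to $E=E_l$ with $Q=T^{2\delta_1}$. Put $L_0=4^{n+2}$. By the choice of $\delta_1$,
\begin{equation}\label{approxgp}
|E\cap g_0\Lambda|\ge\beta^{1/10}|E|,\qquad|\Lambda^{L_0+1}|\le\beta^{-1/10}|E|.
\end{equation}
In particular $\mu_l(g_0\Lambda)\gap\beta^{1/10}$. As $\mu_l$ has the form $\mu'*\mu_0$, some left translate of $\Lambda$ has $\mu_0$-mass at least $\beta^{1/5}$. Thus there is $\Omega_1\subset\Omega$ with $|\Omega_1|\ge\beta^{1/5}|\Omega|$ such that $g_{z'}^{-1}g_z\in\Lambda^2$ for all $z,z'\in\Omega_1$.

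\emph{Step 4: commutators.} Evaluate $\mathbf j$ at $\mathbf v_0$ and pick $z_0\in\Omega_1$. Let $\ell$ be a unit vector. Since $\beta$ is small, a first or second directional derivative of $\ell\cdot\mathbf j$ is $\gap1$ throughout $2\mathcal Q$. So the set where $|\ell\cdot(\mathbf j(z)-\mathbf j(z_0))|\le2\beta^5$ has measure $\lap\beta^{d+3/2}$. By (a),
\begin{equation}\label{escape}
|\ell\cdot(\mathbf j(z)-\mathbf j(z_0))|\ge\beta^5\quad\text{for some }z\in\Omega_1.
\end{equation}

Given $z_1,\dots,z_n\in\Omega_1$, define $F_1=p_{z_1}-p_{z_0}$ and $F_{m+1}=\{p_{z_{m+1}}-p_{z_0},F_m\}$. For a unit vector $\mathbf e=(e_1,e_2)$, the derivative $\partial_{\mathbf e}\{p_z,F_m\}(\mathbf v_0)$ is a linear form $\ell_{m,\mathbf e}\cdot\mathbf j(z)$. We claim that
\begin{equation}\label{forms}
|\ell_{m,(0,1)}|\gap|\partial_\xi F_m(\mathbf v_0)|,\qquad|\ell_{m,\mathbf e}|\gap|\partial_\xi F_m(\mathbf v_0)|^2.
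\end{equation}
In case (A), the coefficients of the second derivatives of $p_z$ form the symmetric product of $\mathbf e$ with the rotated gradient of $F_m$, which has norm $\asymp|\nabla F_m|$. In case (B), we have $F_m=\xi^{2m+1}f(y)$ near $\mathbf v_0$, so $\partial_\xi F_m\approx f$ and
\[
\{p_z,F_m\}=\xi^{2m+3}\big(3q_zf'-(2m+1)q_z'f\big).
\]
In $\ell_{m,\mathbf e}$ the coefficient of $q_z''$ is $\approx e_1f$, and that of $q_z'$ is a term $\approx e_2f$ plus a term $\lap e_1$. This proves \eqref{forms}.

By \eqref{escape} and \eqref{forms}, we can choose $z_1,\dots,z_n$ successively so that $\partial_\xi F_m(\mathbf v_0)\gap\beta^{5m}$. Form the corresponding group commutators
\[
c_1=g_{z_0}^{-1}g_{z_1},\qquad c_{m+1}=[g_{z_0}^{-1}g_{z_{m+1}},c_m],\qquad b_z=[g_{z_0}^{-1}g_z,c_n].
\]
Then $b_z\in\Lambda^{L_0}$ for $z\in\Omega_1$. Its logarithm is the corresponding bracket of length $n+1$ plus longer brackets. Put $F_z^*=\{p_z-p_{z_0},F_n\}$ and $M=K\eta^n=\beta^{-60n}$. By (S1), $\iota(\log b_z)\in iM(\Op(F_z^*)+\beta_1\Psi)$. By (S2) and Duhamel's formula,
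\begin{equation}\label{mult}
\|\mathcal T\pi(b_z)-e^{iMF_z^*}\mathcal T\|\lap M(\beta_1+\hbar^{1/2})\lap\beta^{40n}.
\end{equation}

\emph{Step 5: orthogonality.} The map $(g',z)\mapsto g'b_z^{-1}$ sends $(E\cap g_0\Lambda)\times\Omega_1$ into $g_0\Lambda^{L_0+1}$. By \eqref{approxgp}, there is a word $g$ of bounded length such that $gb_z\in E$ for at least $\beta|\Omega|$ values of $z$.

Put $f_1=\kappa_\chi^{-1}\chi a\,\mathcal Tu_0$ and $f_2=\mathcal T\pi(g)^{-1}u_1$. By (S2), $\|f_1-\mathcal Tu_1\|$ is small. By \eqref{hom}, \eqref{corr} and \eqref{mult}, we have $\int e^{iMF_z^*}f_1\overline{f_2}\gap1$ for these $z$. Since $M\beta_1$ is small, (a) gives
\begin{equation}\label{lower}
\beta^{-d}\int_{2\mathcal Q}\Big|\int_{\R^2}e^{iMF_z^*}f_1\overline{f_2}\,\Big|^2dz\gap\beta.
\end{equation}

Let $\mathbf v=(y,\xi)$ and $\mathbf v'=(y',\xi')$ lie in the disc, and let $\mathbf e$ be the direction of $\mathbf v-\mathbf v'$. As a function of $z$, the quotient $(F_z^*(\mathbf v)-F_z^*(\mathbf v'))/|\mathbf v-\mathbf v'|$ equals $\ell_{n,\mathbf e}\cdot\mathbf j(z)$, plus a constant, plus $\sigma$ times a tame function. Here $|\ell_{n,\mathbf e}|\gap\beta^{10n}$, which is much larger than $\sigma$. Van der Corput's first or second derivative estimate gives
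\[
\beta^{-d}\int_{2\mathcal Q}e^{iM(F_z^*(\mathbf v)-F_z^*(\mathbf v'))}dz\lap\beta^{-1}\la\beta^{-50n}(\xi-\xi')\ra^{-1/2}.
\]
Expand the square in \eqref{lower}, and bound $|f_1f_2(\mathbf v)\,f_1f_2(\mathbf v')|$ by $|f_1(\mathbf v)f_2(\mathbf v')|^2+|f_1(\mathbf v')f_2(\mathbf v)|^2$. We have $\|f_2\|\le1$ and $f_1\lap\sigma^{-1}\mathcal Tu_0$. By (b) and (S2), the left side of \eqref{lower} is therefore $\lap\beta^{-1}\sigma^{-2}\beta^{25n}\le\beta^2$. This is a contradiction.
\end{proof}

\section{Oscillatory fourth moments}\label{osc}

Fix $c_0>0$ and let $T^{c_0}\le X\le T$. We identify $F\in L^2(dt/X)$ isometrically with $(2\pi X)^{-1/2}\int F(t)e^{it\lambda}dt\in L^2(d\lambda)$, and we quantize symbols $p(\lambda,\tau)$ with parameter $1/X$. Then $\Op(W(\tau))$ is multiplication by $W(t/X)$, and $x^{-it}$ corresponds to $(2\pi/X)^{1/2}\delta_{\log x}$.

\subsection{Farey sums}
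A \emph{Farey sum of order $N$} is
\[
D(t)=\sum_{(m,m')=1}\frac{\omega(m/N)\,\omega^*(m'/N)}{\sqrt{mm'}}\Big(\frac m{m'}\Big)^{-it},
\]
where $\omega,\omega^*$ are cutoffs. For a function $\phi(\tau)$ put $\phi_l=(\tau\,d/d\tau)^l\phi$ for $l\ge1$, and
\[
\mathfrak d\phi=(\phi_2-\phi_1)(2\phi_2-\phi_1)(\phi_1\phi_3-\phi_2^2)(\phi_2\phi_4-\phi_3^2).
\]

\begin{prop}\label{farey}
Let $T^{c_0}\le K\le XT^{-c_0}$. For $i=1,2$ let $u_i=W_i(t/X)D_i(t)$, where $W_i$ is a cutoff and $D_i$ is a Farey sum of order $N_i$ with $X/K\lap N_i^2\lap X$. Let $\mathcal I$ be an interval of length $\lap1$ containing the unit neighbourhoods of all the points $\log(m/m')$ that occur. Let $p$ be real, tame and supported in $\tau\lap1$. Suppose that, up to a tamely small function, one of the following holds.
\begin{itemize}
\item[(A)] $p=\phi(\tau)$, with $\mathfrak d\phi\gap1$ on the support of $W_1$.
\item[(B)] $p=Ce^{-\lambda}\tau^3$ with $C\approx1$, for $\lambda\in\mathcal I$ and $\tau$ within a factor $2$ of the support of $W_1$.
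\end{itemize}
Then $\la e^{iK\Op(p)}u_1,u_2\ra$ is small.
\end{prop}

\begin{proof}
Suppose that it is $\gap1$. Take $n=\lceil2/c_0\rceil$ and a sufficiently small fixed $\delta_0$. With $\beta,\beta_1$ as in Proposition \ref{key}, put
\[
\eta=\beta^{-60}K^{-1/n},\qquad\hbar=\eta/K,\qquad R=(\hbar X)^{1/2}\ge T^{c_0/4}.
\]
Then \eqref{tune} holds and $R^{-1/5}\le\beta_1$. Moreover, the tamely small term in $p$ is $\beta_1$ times a tame function.

\emph{Dissection.} The points $\log x$ occurring in $D_i$ are $\gap N_i^{-2}\gap X^{-1}$ apart, and
\[
u_i(\lambda)\lap X^{1/2}N_i^{-1}\sum_x\la X(\lambda-\log x)\ra^{-2}.
\]
Hence $u_i$ has small norm outside $\mathcal I$, and $\int_J|u_i|^2\lap|J|+N_i^{-2}$ for every interval $J$.

Consider consecutive Farey fractions $b/d<a/c$ of order $R$ in $\exp\mathcal I$. The arc between them is the image of $(0,\infty)$ under $\gamma y=(ay+b)/(cy+d)$, where $ad-bc=1$ and $c,d\le R<c+d$. Discard the arcs with $\min(c,d)<\theta R$; their total length is $\lap\theta$. Let $0\le\chi\le1$ be a cutoff equal to $1$ on $[\theta^2,\theta^{-2}]$, and put $\chi_\gamma(\lambda)=\chi(\gamma^{-1}e^\lambda)$ for the remaining arcs.

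These functions have disjoint supports and derivatives $\lap R^2$. In $\mathcal I$ we have $\sum\chi_\gamma^2=1$ outside $\lap R^2$ intervals of total length $\lap\theta$. On these intervals $|u_1|^2$ has mass $\lap\theta+R^2/N_1^2\lap\theta+\eta$.

For any choice of signs, $\Xi=\sum\pm\chi_\gamma$ satisfies $\|[\Op(p),\Xi]\|\lap R^2/X$ by Schur's test. So $\Xi$ commutes with $e^{iK\Op(p)}$ up to an error $\lap\eta$. Insert $\Xi^2=\sum\chi_\gamma^2$, move one factor across, and average over the signs. This gives
\begin{equation}\label{arcs}
\sum_\gamma\big|\la e^{iK\Op(p)}\chi_\gamma u_1,\chi_\gamma u_2\ra\big|\gap1.
\end{equation}

\emph{Change of variables.} Parametrize $\gamma$ by $z=(a,c,d)/R$. Then $z_1,z_2,z_3\approx1$, and the formula $b/R=(z_1z_3-R^{-2})/z_2$ extends everything below to real $z$. If $\lambda=\log\gamma y$, then $d\lambda/dy=R^{-2}Q_z(y)^{-1}$, where
\[
Q_z(y)=\frac{(ay+b)(cy+d)}{R^2}=\frac{z_1}{z_2}(z_2y+z_3)^2-\frac{z_2y+z_3}{z_2R^2}.
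\]
Let $\chi_1$ be a cutoff equal to $1$ within a factor $2$ of the support of $\chi$. Modify $Q_z$ outside an interval containing the support of $\chi_1$, so that it is tame and $\approx1$ on all of $\R$. This extends $\log\gamma y$ to a diffeomorphism of $\R$, and so gives a unitary map $V_z:L^2(d\lambda)\to L^2(dy)$.

The factor $R^{-2}$ changes the semiclassical parameter from $1/X$ to $\hbar$. By (S3), $P_z=V_z\Op(p)V_z^{-1}$ has the form required in Proposition \ref{key}(c). Near the support of $a_z:=\chi(y)W_1(Q_z(y)\xi)$, its leading symbol is
\begin{equation}\label{symbols}
\text{(A)}\ \ p_z=\phi\Big(\frac{z_1}{z_2}(z_2y+z_3)^2\xi\Big),\qquad\text{(B)}\ \ p_z=C\Big(\frac{z_1}{z_2}\Big)^2(z_2y+z_3)^6\xi^3.
\end{equation}

Since $\gamma$ permutes the primitive vectors of $\Z^2$, we have $\chi_1V_zD_i=R^{-1}(2\pi\hbar)^{1/2}\mu_{i,z}$, where
\[
\mu_{i,z}=\sum_{\substack{l,q\ge1\\(l,q)=1}}\frac{\chi_1(l/q)}q\;\omega_i\Big(\frac{al+bq}{N_i}\Big)\,\omega_i^*\Big(\frac{cl+dq}{N_i}\Big)\,\delta_{l/q}.
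\]
For each $q$ the weight is $q^{-1}$ times a tame function of $(l/q,z)$. Poisson summation in $l$ and the bound $(m,q)$ for Ramanujan sums give
\[
\widehat\mu_{i,z}(2\pi x)\lap\sum_{m\in\Z}\la x-m\ra^{-A}\sum_{q\le T}\frac{(m,q)}q\lap1\qquad(\hbar^{-1/2}\le|x|\le T^2),
\]
where $A$ is a large constant. The same bound holds for the $z$-derivatives.

Let $\chi_2$ be a sufficiently wide cutoff, and put $u^0_{i,z}=(2\pi\hbar)^{1/2}\Op(\chi_2(\xi))\mu_{i,z}$. Then $\mathcal F_\hbar u^0_{i,z}$ and its $z$-derivatives are $\lap1$ and supported in $\xi\approx1$. Up to a negligible error,
\[
RV_z\chi_\gamma u_i=u_{i,z}:=\chi\cdot V_z\Op(W_i)V_z^{-1}u^0_{i,z}.
\]
These vectors and their $z$-derivatives have norm $\lap1$, and $u_{1,z}-\Op(a_z)u^0_{1,z}$ has small norm.

\emph{Conclusion.} There are $\lap R^2$ arcs. By \eqref{arcs}, some cube $\mathcal Q$ of side $\beta$ contains a set $\Omega$ of $\gap\beta^3R^2$ parameters with $\la e^{iKP_z}u_{1,z},u_{2,z}\ra\gap1$. We may replace $u_{i,z}$ by its value at the centre of $\mathcal Q$. Hypothesis (b) then holds.

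By Weil's bound for Kloosterman sums and completion, for each $c\approx R$ the congruence $ad\equiv1\pmod c$ has $\lap\beta_1^2R+R^{1/2}$ solutions in a square of side $\beta_1R$. So a cube of side $\beta_1$ contains $\lap\beta_1^3R^2$ parameters, which is hypothesis (a).

It remains to check that the families \eqref{symbols} are non-degenerate. Put $\kappa=z_2/(z_2y+z_3)$. In case (A), let $\tau$ be the argument of $\phi$; then $(\log\tau,\kappa,z_2)$ are tame coordinates. The derivatives $\xi\partial_\xi$, $(\xi\partial_\xi)^2$, $\partial_y$, $\xi\partial_\xi\partial_y$, $\partial_y^2$ of $p_z$ are
\[
\phi_1,\quad\phi_2,\quad2\kappa\phi_1,\quad2\kappa\phi_2,\quad2\kappa^2(2\phi_2-\phi_1).
\]
Apply $\tau\partial_\tau$, $(\tau\partial_\tau)^2$, $\partial_\kappa$, $\tau\partial_\tau\partial_\kappa$, $\partial_\kappa^2$ to this vector. The resulting matrix is block triangular, with determinant
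\[
16(\phi_2\phi_4-\phi_3^2)(\phi_1\phi_3-\phi_2^2)(2\phi_2-\phi_1)\gap1.
\]
In case (B), $\mathbf j=q_z\cdot(1,6\kappa,30\kappa^2)$ and $(q_z,\kappa,z_2)$ are tame coordinates, so the derivatives $\partial_{q_z},\partial_\kappa,\partial_\kappa^2$ suffice. Proposition \ref{key} now gives a contradiction.
\end{proof}

\subsection{Slow phases}

\begin{prop}\label{slow}
Let $T^{c_0}\le K\le T^{1-c_0}$, let $Z$ be a zeta sum of length $N\lap T^{1/2}$, and let $W$ be a cutoff. Let $\phi$ be real and tame, with $\mathfrak d\phi\gap1$ on the support of $W$. Then
\[
\frac1T\int|Z(t)|^4\,W(t/T)\,e^{iK\phi(t/T)}\,dt\quad\text{is small.}
\]
\end{prop}

\begin{proof}
We have $|Z|^2=\sum_gg^{-1}D^{(g)}$, where $D^{(g)}$ is a Farey sum of order $N/g$. If the claim fails, then $T^{-1}\int D_1\overline{D_2}\,We^{iK\phi}dt\gap1$ for Farey sums of some orders $N_1,N_2\lap T^{1/2}$.

Expand this integral. Since $\phi''\gap1$, a pair of fractions contributes $\lap(N_1N_2)^{-1}K^{-1/2}$. Its contribution is negligible unless $m_1m_2'-m_1'm_2\lap N_1N_2K/T$. By the divisor bound the total is $\lap K^{-1/2}+N_1N_2K^{1/2}/T$. Hence $N_1N_2\gap TK^{-1/2}$, and so $N_i^2\gap T/K$ for $i=1,2$. This contradicts Proposition \ref{farey}(A) with $X=T$.
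\end{proof}

\subsection{Fast phases}

\begin{prop}\label{fast}
Let $T^{c_0}\le X\le T^{1-c_0}$ and $\re\alpha_i=o(1)$, and let $W$ be a cutoff. Suppose that $\Phi$ is real and that $\Phi'(t)-\log(Ct^m)$ is a tamely small function of $t/X$, where either $m=3$ and $C\approx T^{-2}$, or $m=-1$ and $C\approx T^2$. Then
\[
\frac1X\int\mathcal Z(t)\,W(t/X)\,e^{i\Phi(t)}\,dt\quad\text{is small.}
\]
\end{prop}

\begin{proof}
Suppose not, put $H=T/X$, and expand $\mathcal Z$ by Lemma \ref{zsum}. If $m=3$, dualize the factor coming from $\zeta(\Sigma-1-it)$. If $m=-1$, dualize the other three factors and conjugate. In both cases, with a new cutoff $W$,
\[
\frac1X\int Z_1Z_2Z_3Z_4\,W(t/X)\,e^{i\Phi_1(t)}dt\gap1.
\]
Here the zeta sums have lengths $N_1\ge\dots\ge N_4$, and $\Phi_1'-\log(C_1t^4)$ is tamely small, with $C_1\approx T^{-2}$. Put $N=N_3N_4$. Integration by parts forces $N_1N_2N\approx X^2/H^2$, and the second derivative test forces $N_1N_2N\gap X$. Therefore
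\begin{equation}\label{sizes}
N\lap X/H,\qquad X^{1/2}\lap N_1N_2\lap X^2/H^2.
\end{equation}

Dualize $Z_1$ and put $x_0=N_1N_2/X$. Changing $W$ once more, we get $\la u,Uv\ra\gap1$, where
\[
u=W(t/X)\,x_0^{it}\,Z_2\overline{Z_1^*},\qquad v=W_1(t/X)\,N^{-it}\,\overline{Z_3Z_4},\qquad U=e^{iX\varphi(t/X)}.
\]
Here $W_1$ is a real cutoff equal to $1$ on the support of $W$, and $\varphi'(\tau)+\log(C_2\tau^3)$ is tamely small for some $C_2\approx1$. We extend $\varphi'$ to a tame function on $\R$ that keeps this property on a wide interval.

\emph{A symmetry of $v$.} Let $b$ be real, tame and compactly supported, with $b(\lambda)=2\pi e^{-\lambda}$ on a sufficiently wide interval where $e^\lambda\approx1$. Let $\chi_0$ be a real cutoff equal to $1$ on a wide interval around the support of $W_1$. Suppose that $J$ is such that $1/J$ and $JN/X$ are small.

The function $v(\lambda)$ is a sum of bumps of width $1/X$ at the points $\lambda=-\log(l/N)$, $l\in\mathbb N$. At these points $e^{ijNb}=1$ for every integer $j$. Hence $\|e^{ijNb}v-v\|\lap JN/X$ for $1\le j\le J$. For $|s|\le JN$, multiplication by $e^{isb}$ moves frequencies by $\lap JN$, up to negligible tails. By Duhamel's formula we may therefore replace $b$ here by $\Op(\chi_0)\,b\,\Op(\chi_0)$.

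Define $\Op(p)=U\Op(\chi_0)\,b\,\Op(\chi_0)U^{-1}$. By (S4), $p$ is real, tame and supported in $\tau\lap1$. Up to a tamely small function it equals $2\pi C_2e^{-\lambda}\tau^3$ on as wide a region as we need. The operators $e^{ijN\Op(p)}$ fix $Uv$ up to small errors. Averaging over $j\le J$ and applying Cauchy--Schwarz, we find that if $\|\widetilde u\|\lap1$ and $\la\widetilde u,Uv\ra\gap1$, then
\begin{equation}\label{many}
\la e^{ijN\Op(p)}\widetilde u,\widetilde u\ra\gap1\quad\text{for $\gap J$ positive integers }j\approx J.
\end{equation}

\emph{Case 1: $x_0\approx1$.} Here $Z_2$ and $Z_1^*$ both have length $\approx N_2\lap X^{1/2}$. Extracting greatest common divisors, we get $\la\widetilde u,Uv\ra\gap1$ with $\widetilde u=W(t/X)D(t)$, where $D$ is a Farey sum of some order $N'\lap X^{1/2}$. In this case we absorb the factor $x_0^{it}$ into $U$ from the start. The second derivative test gives $\la\widetilde u,Uv\ra\lap N'(N/X)^{1/2}$, so $N'^2\gap X/N$. Take $J=H^{1/2}$. Then \eqref{many} contradicts Proposition \ref{farey}(B), applied with $K=jN$ and with $c_0/3$ in place of $c_0$.

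\emph{Case 2: $1/x_1$ is small, where $x_1=\max(x_0,1/x_0)$.} By \eqref{sizes}, $x_1/X$ is also small. Write the fractions in $Z_2\overline{Z_1^*}$ with the longer variable on top, as $l/q=x_1y$ with $y=e^{\pm\lambda}\approx1$. By Mellin inversion we may replace their weight by a cutoff in $y$ times a bounded weight $\omega(q)$. Call the resulting vector $\widetilde u$.

Pass to the variable $y$ by (S3), with $\hbar=1/X$, and apply Poisson summation in $l$. Up to a small error, $\widetilde u=\Op(a)u_0$, where $a$ is tame and supported in $y\approx1$, $\xi\approx1$, and
\[
u_0=\chi_1(y)\Big(\frac{x_1}X\Big)^{1/2}\sum_{m\approx X/x_1}\Big(\sum_{q\mid m}\omega(q)\Big)e(mx_1y)
\]
for a cutoff $\chi_1$. By the divisor bound, $u_0$ satisfies hypothesis (b) of Proposition \ref{key} when $\delta_0$ is small. The sum has period $1/x_1$. So translation by $z_1\in x_1^{-1}\Z$ with $|z_1|\le\beta$ changes $\widetilde u$ only by a small error.

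Take $n=\lceil2/c_0\rceil$, define $\eta$ by $X\eta^{n+1}=\beta^{-60n}$, and put $K=\eta X$ and $J=K/N$. For small $\delta_0$, \eqref{tune} holds, and $J\gap\eta H\ge T^{c_0/2}$. Choose an interval of length $\beta J$ containing $\gap\beta J$ of the integers in \eqref{many}. Let $\Omega$ consist of the pairs $z=(z_1,j/J)$ with these $j$ and with $z_1\in x_1^{-1}\Z\cap[0,\beta]$. Hypothesis (a) holds because $1/x_1$ and $1/J$ are below $\beta_1$.

Conjugating \eqref{many} by translations gives $\la e^{iKP_z}\widetilde u,\widetilde u\ra\gap1$ for $z\in\Omega$. Near the support of $a$, the leading symbol of $P_z$ is $C_3z_2(y+z_1)^s\xi^3$, with $C_3\approx1$ and $s\in\{2,4\}$. With $\kappa=1/(y+z_1)$ we have $\mathbf j=q_z\cdot(1,s\kappa,s(s-1)\kappa^2)$, and $(q_z,\kappa)$ are tame coordinates. So the family is non-degenerate of type (B), which contradicts Proposition \ref{key}.
\end{proof}

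\section{Proof of Theorems \ref{long} and \ref{short}}\label{proofs}

\subsection{Long windows}
Suppose that Theorem \ref{long} fails for some $\epsilon$. Letting $\delta\to0$ and using Proposition \ref{rec}, we obtain a sequence with $\re\alpha_i=o(1)$ and $\mathcal D(\alpha)\gap T$. Put $X=T/H$.

By \eqref{fourth} and \eqref{Kbound}, the range $|t|\le\theta X$ contributes $\lap\theta T$. By Lemmas \ref{tail} and \ref{longker}(1), the range $|t|\ge XT^\kappa$ contributes $O(1)$ for every fixed $\kappa>0$, and hence $\lap1$ for some $\kappa=o(1)$. We may thus insert a cutoff in $|t|/X$, and by conjugation assume $t>0$.

Since $\fm$ has total variation $O(HT)$, Lemma \ref{longker}(2) gives a value $|r|\asymp T$, a sign and a cutoff $W$ such that
\[
\frac1X\int\mathcal Z(t)\,W(t/X)\,e^{i\Phi_\pm(t;r)}\,dt\gap1.
\]
This contradicts Proposition \ref{fast}. \qed

\subsection{Unit windows and single weights}
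We treat the two families separately. Call an integer $m$ \emph{$\delta$-bad} if $|\mathcal D(\alpha)|>m^{1-\delta}$ for some shift $\alpha$ allowed in Theorem \ref{short}, either for some $h\in\mathcal C(T',1)$ with $\lfloor T'\rfloor=m$, or for the weight $m$. Write $\mathcal D_m$ for the corresponding dual moment.

Suppose that the theorem fails for some $\epsilon$. Then there is a sequence with $T\to\infty$ and $\delta\to0$ along which $[T,2T]$ contains at least $T^\epsilon$ $\delta$-bad integers. Among them choose a set $\mathcal V$ of $\gg T^{\epsilon/2}$ integers whose mutual distances lie between $T^{\epsilon/4}$ and $T^{1-\epsilon/4}$.

The shifts may depend on $m$. To remove this dependence, apply Cauchy's formula on the boundaries of the rectangles $|\re\alpha_i|\le\delta+1/\log T$, $|\im\alpha_i|\le2$, and sum over $m$. This gives a single $\alpha$, with $\re\alpha_i=o(1)$, such that
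\[
\sum_{m\in\mathcal V}|\mathcal D_m(\alpha)|\gap T|\mathcal V|.
\]

By Lemma \ref{tail} and \eqref{fourth}, the range $|t|\ge T/\theta$ contributes $\lap\theta^{1/3}T$ to each $\mathcal D_m$. We remove it smoothly and write $\mathcal H=\int\mathcal K\,d\fm$. In the Maass case only $||r|-m|\le\log^2T$ matters, and we let $\nu_m=ir$ maximize the absolute value of the $t$-integral. In the holomorphic case $\nu_m=(m-1)/2$.

Next remove smoothly the ranges where $|t|$ is within $\theta T$ of $0$, $|\nu_m|/2$ or $|\nu_m|$. By \eqref{fourth} and \eqref{Kbound}, this changes $\int\mathcal Z\mathcal K\,dt$ by $\lap\theta^{3/4}$. By conjugation assume $t>0$. Lemma \ref{bulk} then gives a sign and cutoffs $W_m$ with
\[
\sum_{m\in\mathcal V}\Big|\frac1T\int\mathcal Z(t)\,W_m(t/T)\,e^{i\Phi_\pm(t;\nu_m)}dt\Big|\gap|\mathcal V|.
\]

By Lemma \ref{zsum} and H\"older's inequality, $|\mathcal Z|$ is bounded, up to a small error, by an average of functions $|Z|^4$, where $Z$ is a zeta sum of length $\lap T^{1/2}$. Replace the absolute values by unimodular coefficients, move the sum inside the integral, and apply Cauchy--Schwarz with this majorant as weight. The diagonal is too small, since $1/|\mathcal V|$ is small. So for one such $Z$ and some $m\ne m'$,
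\begin{equation}\label{final}
\frac1T\int|Z(t)|^4\,(W_m\overline{W_{m'}})(t/T)\,e^{i(\Phi_\pm(t;\nu_m)-\Phi_\pm(t;\nu_{m'}))}dt\gap1.
\end{equation}

Put $K=\big||\nu_m|-|\nu_{m'}|\big|$, so that $T^{\epsilon/5}\le K\le T^{1-\epsilon/5}$. By Lemma \ref{bulk}, the phase in \eqref{final} is a constant plus $K\phi(t/T)$. On the support, $\phi$ differs from $\pm\phi_0(x)$ by a tamely small function, where $x=2t/|\nu_m|$.

Let $S=x\phi_0'(x)=x(1\pm x^2)^{-1/2}$, with the upper signs for $\arcsinh$ and the lower signs for $\arcsin$. Then $xS'=S(1\mp S^2)$, and a direct computation gives
\[
|\mathfrak d\phi_0|=12\,S^{12}\,|1\mp2S^2|\,(1\mp S^2)^4.
\]
On the support we have $x\approx1$ and $x-1\approx1$, so $\mathfrak d\phi\gap1$. Thus \eqref{final} contradicts Proposition \ref{slow}. \qed

\section{Concluding remarks}\label{concl}

\subsection{The exceptional set}
The CFKRS conjecture predicts that Theorem \ref{short} holds with $\mathcal E$ empty. We have not proved this. Our method needs a propagator close to the identity, and a single unit window does not supply one when all four zeta sums have length about $T^{1/2}$. What the proof excludes is a cluster of many exceptional windows. We have also not computed $\delta$ in terms of $\epsilon$ in either theorem.

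\subsection{The continuous spectrum}
For $H=1$, Bourgain's bound $\zeta(\frac12+it)\ll t^{13/84+\epsilon}$ \cite{Bo17} shows that the Eisenstein part of $\mathfrak M$ is $O(T^{13/14+O(\delta)})$. So for small $\delta$, Theorem \ref{short}(1) also holds for the sum over cusp forms alone.

\end{document}
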